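\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\fr}{frac}
\DeclareMathOperator{\pa}{part}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\slp}{slope}

\title{Optimal exponents in the positive fraction and partitioned Erd\H{o}s--Szekeres theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A convex $k$-clustering consists of $k$ disjoint point sets of equal size, all of whose transversals are convex $k$-gons. We prove that every finite planar point set in general position can be partitioned into $2^{k+o(k)}$ convex $k$-clusterings and a remainder whose size depends only on $k$. The exponent is best possible. The previous bound, due to P\'or and Valtr, was $k^{O(k^2)}$.

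The main step is the positive fraction Erd\H{o}s--Szekeres theorem with the optimal constant $2^{-k-o(k)}$, in place of roughly $2^{-32k}$. It also follows that the number of points needed to force either $\ell$ collinear points or a convex $k$-gon is $\ell\cdot 2^{k+o(k)}$, uniformly in $\ell$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Ramsey-type theorem finds one orderly configuration in any large object. In geometry, two stronger conclusions are often available. A \emph{positive fraction} theorem replaces each point of the configuration by a constant fraction of the whole set. A \emph{partition} theorem splits the whole set into boundedly many such thickened configurations. It is natural to ask how much these stronger conclusions cost.

Let $\ES(k)$ be the least $N$ such that any $N$ points in the plane in \emph{general position} (no three on a line) include the vertices of a convex $k$-gon. Erd\H{o}s and Szekeres \cite{ES35,ES61} proved that $\ES(k)$ is finite and at least $2^{k-2}+1$, and conjectured equality. Suk \cite{Suk} showed that $\ES(k)=2^{k+o(k)}$. The error term in the exponent was lowered to $O(\sqrt{k\log k})$ by Holmsen, Mojarrad, Pach, and Tardos \cite{HMPT}, and to $O(k^{1/3})$ by Hu, Shao, and Shen \cite{HSS}.

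Dam\'asdi, Dong, Scheucher, and Zeng \cite{DDSZ} recently examined the saturation version of this problem, in which every additional point has to complete a convex polygon. Here we study the versions in which many of the given points, or all of them, have to be arranged into convex polygons. We show that the base $2$ governs both.

Throughout, $k\ge 3$ and logarithms are binary. A \emph{convex $k$-system} is a sequence of disjoint nonempty finite sets $B_1,\dots,B_k$, called \emph{blocks}, such that $b_1b_2\dotsb b_k$ is a convex $k$-gon in counterclockwise order for every choice of $b_i\in B_i$. If the blocks have equal size, the system is a \emph{convex $k$-clustering}.

\subsection{The positive fraction theorem}

Let $\fr(k)$ be the supremum of all $\gamma$ such that every sufficiently large finite set $X$ in general position contains a convex $k$-clustering with blocks of size at least $\gamma|X|$. B\'ar\'any and Valtr \cite{BV} proved that $\fr(k)>0$. Pach and Solymosi \cite{PS} obtained $\fr(k)\ge 2^{-O(k^2)}$, and P\'or and Valtr \cite{PV} obtained a bound of about $2^{-32k}$. This last result is a key ingredient of Suk's proof. Inserting the newer bounds on $\ES(k)$ into the argument of \cite{PV} lowers the constant $32$, but not to $1$, because the argument passes through polygons with several times $k$ vertices. We determine the correct exponent.

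\begin{theorem}\label{thm:frac}
There is an absolute constant $C$ with the following property. Put $\gamma_k=2^{-k-Ck^{4/5}\log k}$. Every finite planar set $X$ in general position with $|X|\ge 1/\gamma_k$ contains a convex $k$-clustering with blocks of size at least $\gamma_k|X|$. Moreover,
\[
\gamma_k\le \fr(k)\le 2^{-k+2}.
\]
\end{theorem}

In particular, Theorem~\ref{thm:frac} contains the estimate $\ES(k)=2^{k+o(k)}$, which is not used in its proof.

\subsection{The partitioned theorem}

Let $\pa(k)$ be the least $m$ such that every finite planar set in general position can be partitioned into at most $m$ convex $k$-clusterings and fewer than $\ES(k)$ remaining points. Answering a question of Kalai, P\'or and Valtr \cite{PV} proved that $\pa(k)$ is finite. Their proof gives $\pa(k)\le k^{O(k^2)}$, while the known lower bound is exponential. For the analogous problem on monotone sequences, Suk and Zeng \cite{SZ} came within a logarithmic factor of the truth. Our main theorem closes the gap for convex polygons.

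\begin{theorem}\label{thm:part}
We have
\[
\frac{2^{k-2}}{k}\le \pa(k)\le 2^{k+O(k^{4/5}\log k)}.
\]
\end{theorem}

So, on the exponential scale, the number of clusterings needed to exhaust a set of any size equals the number of points needed to force a single convex $k$-gon.

\subsection{Sets with collinear points}

Let $\ES_\ell(k)$ be the least $N$ such that any $N$ points in the plane include $\ell$ collinear points or the vertices of a convex $k$-gon. Conlon, Fox, He, Mubayi, Suk, and Verstra\"ete \cite{CFHMSV} proved that
\[
(3\ell-1)\cdot 2^{k-5}<\ES_\ell(k)<\ell^2\cdot 2^{k+O(\sqrt{k\log k})}
\]
for all $k,\ell\ge3$. Theorem~\ref{thm:frac} gives the linear dependence on $\ell$ together with the correct base.

\begin{corollary}\label{cor:line}
For all $k,\ell\ge 3$ we have $\ES_\ell(k)\le \ell\cdot 2^{k+O(k^{4/5}\log k)}$, with an absolute implied constant.
\end{corollary}

\subsection{The method and its sources}

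For Theorem~\ref{thm:frac} we take a random sample of $2^{k+o(k)}$ points and sort the slopes at each sample point into a few windows. The sample does the counting. Inside one window we thicken points into blocks by the same-type lemma. That lemma is wasteful, but the waste is only $2^{o(k)}$ per window, and the wastes of different windows do not multiply. For Theorem~\ref{thm:part} we first cover the set by few overlapping clusterings, and then use small parts of them to absorb what a greedy procedure leaves behind.

Several ingredients are borrowed. Labeling points by lattice paths goes back to Moshkovitz and Shapira \cite{MS}; see also \cite{BB,DDSZ}. From Hu, Shao, and Shen \cite{HSS} we take the idea of selecting points whose paths agree at prescribed times, and of joining cups and caps from two halves along supporting edges. Stringing blocks between single points is due to Suk and Zeng \cite{SZ}. The regions cut off by the sides of a polygon are used as in \cite{PV}, and our sampling estimate is of Clarkson--Shor type \cite{CS}. Combining duality with $\veps$-nets follows Alon and Kleitman \cite{AK}. Absorbing leftover points into reserved blocks appears in \cite{PV,SZ}.

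\smallskip

Section~\ref{sec:warmup} treats the easy sides of both theorems, and Section~\ref{sec:windows} constructs the windows. Theorem~\ref{thm:frac} and Corollary~\ref{cor:line} are proved in Section~\ref{sec:frac}, and Theorem~\ref{thm:part} in Section~\ref{sec:part}. Section~\ref{sec:remarks} records what remains open.

\section{Warm-up: blow-ups and separating lines}\label{sec:warmup}

A \emph{blow-up} of a set $Q$ in general position replaces each point by a finite, possibly empty, \emph{cluster} of nearby points. We require that the new set be in general position, and that three points from three different clusters have the same orientation as the corresponding points of $Q$. Blow-ups exist for any prescribed cluster sizes.

\begin{proposition}\label{prop:easy}
We have $\fr(k)\le 1/(\ES(k)-1)$ and $\pa(k)\ge(\ES(k)-1)/k$.
\end{proposition}

\begin{proof}
Take $\ES(k)-1$ points with no convex $k$-gon, and blow up each into $m$ points. Suppose that a convex $k$-clustering has blocks of size at least $m$. Any $u$ of its blocks meet at least $u$ clusters, so Hall's theorem gives a transversal lying in $k$ different clusters. This yields a convex $k$-gon in the original set, which is impossible. Hence all blocks have fewer than $m$ points, and both bounds follow as $m\to\infty$.
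\end{proof}

Since $\ES(k)-1\ge 2^{k-2}$, this proves the upper bound in Theorem~\ref{thm:frac} and the lower bound in Theorem~\ref{thm:part}.

Next we describe convex systems by lines. For affine functions $f_1,\dots,f_k$ on $\mathbb R^2$, put
\begin{equation}\label{eq:regions}
\Delta_i=\{z: f_i(z)>0\text{ and }f_h(z)<0\text{ for all }h\ne i\}.
\end{equation}

\begin{observation}\label{obs:sep}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Any points $b_i\in\Delta_i$ for $1\le i\le k$ are the vertices of a convex $k$-gon, and their cyclic order depends only on $f_1,\dots,f_k$.
\item For every convex $k$-system $B_1,\dots,B_k$, there are $f_1,\dots,f_k$ with $B_i\subseteq\Delta_i$ for all $i$.
\end{enumerate}
\end{observation}

\begin{proof}
In (i), $b_i$ is the unique maximizer of $f_i$ among the chosen points. So each $b_i$ is a vertex of their convex hull, and the vertices appear in the cyclic order of the gradients of the $f_i$.

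For (ii), recall that the orientation determinant of three points is affine in each of them. So any points $b_h\in\conv B_h$ for $1\le h\le k$ still have all increasing triples oriented counterclockwise, and thus form a convex $k$-gon. In particular, none of them is a convex combination of the others. Hence $\conv B_i$ is disjoint from the convex hull of the remaining blocks, and we take $f_i$ to separate the two strictly.
\end{proof}

\section{Coloring pairs by windows of slopes}\label{sec:windows}

A planar set is \emph{generic} if it is in general position and its points have distinct first coordinates. Write $p\prec q$ if $p$ lies to the left of $q$. Points $p_1\prec\dots\prec p_m$ form a \emph{cup} if the slopes of their consecutive edges increase, and a \emph{cap} if these slopes decrease.

When the pairs of a set are colored, a \emph{$w$-chain} is a subset all of whose pairs have color $w$. We let $h_w(Z)$ denote the largest size of a $w$-chain in $Z$.

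\begin{proposition}\label{prop:windows}
Let $R$ be a finite generic set with no $P$ points in convex position, and let $K,L$ be positive integers with $KL\ge 2P$. Then there are a subset $Y\subseteq R$ with $|Y|\ge |R|/(L+1)^K$, a coloring of the pairs of $Y$ with colors $1,\dots,K$, and for each $p\in Y$ possibly empty real intervals $I_1(p)<\dots<I_K(p)$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $pq$ has color $w$, then $\slp(p,q)\in I_w(p)\cap I_w(q)$.
\item Every $w$-chain has at most $2^L$ points.
\item Every nonempty $Z\subseteq Y$ satisfies $|Z|\le h_1(Z)\dotsb h_K(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p\in R$ and $\theta\in\mathbb R$, define $\pi_p(\theta)=(u_p(\theta),v_p(\theta))$, where
\begin{itemize}
\item $u_p(\theta)$ is the largest number of edges in a cup of $R$ that ends at $p$ and has all slopes at most $\theta$;
\item $v_p(\theta)$ is the largest number of edges in a cap of $R$ that starts at $p$ and has all slopes at most $\theta$.
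\end{itemize}
Both functions are nondecreasing and smaller than $P$. So we can fix a lattice path $\Gamma_p$ of $KL$ unit steps, each going right or up, that starts at $(0,0)$ and visits every $\pi_p(\theta)$. The \emph{time} of a lattice point is the sum of its coordinates.

Let $p\prec q$ and $\sigma=\slp(p,q)$. By general position, $q$ extends any cup counted by $u_p(\sigma)$, and $p$ extends any cap counted by $v_q(\sigma)$. Therefore
\begin{equation}\label{eq:incomp}
u_q(\sigma)>u_p(\sigma)\qquad\text{and}\qquad v_p(\sigma)>v_q(\sigma).
\end{equation}
That is, $\pi_p(\sigma)$ and $\pi_q(\sigma)$ are incomparable in the coordinatewise order.

There are at most $(L+1)^K$ possibilities for the positions of a path at the times $L,2L,\dots,KL$. Let $Y$ be a largest set of points whose paths agree at all these times, and put
\[
I_w(p)=\{\theta:(w-1)L<u_p(\theta)+v_p(\theta)<wL\}.
\]
Consider $p\prec q$ in $Y$, with slope $\sigma$. No multiple of $L$ lies weakly between the times of $\pi_p(\sigma)$ and $\pi_q(\sigma)$. Otherwise the common position of the two paths at that time would lie between these two lattice points, contradicting \eqref{eq:incomp}. So $\sigma\in I_w(p)\cap I_w(q)$ for a unique $w$, and we give $pq$ the color $w$. This proves (a). Also, $\Gamma_p$ and $\Gamma_q$ differ between the times $(w-1)L$ and $wL$, which proves (b).

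Each color is transitive. Indeed, let $p\prec q\prec r$, where $pq$ and $qr$ have color $w$. The slope of $pr$ lies between those of $pq$ and $qr$. Comparing slopes at $p$ and at $r$, we see that the color of $pr$ is both at least $w$ and at most $w$. Now label each point of $Z$ by the sizes of the largest $1$-chain, \dots, $K$-chain of $Z$ that end there. By transitivity, different points receive different labels, and (c) follows.
\end{proof}

We will use one consequence of (a) repeatedly: \emph{if two pairs share a point and have different colors, then the pair with the larger color has the larger slope.}

\section{Positive fraction for convex polygons}\label{sec:frac}

We need two known results. The first is the cups-versus-caps theorem \cite{ES35}: a generic set of more than $\binom{a+b-4}{a-2}$ points contains a cup with $a$ points or a cap with $b$ points. The second is the same-type lemma of \cite{BV}, with the polynomial bound of Bukh and Vasileuski.

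\begin{theorem}[Bukh and Vasileuski \cite{BuV}]\label{thm:sametype}
There are absolute constants $0<c\le1$ and $A\ge1$ with the following property. If $X_1,\dots,X_m$ are disjoint finite planar sets whose union is in general position, then there are subsets $X_i'\subseteq X_i$ with $|X_i'|\ge cm^{-A}|X_i|$ such that, for any three distinct indices, all triples in the product of the corresponding sets $X_i'$ have the same orientation.
\end{theorem}

It suffices to prove Theorem~\ref{thm:frac} for large $k$, since we may discard blocks and enlarge $C$. Set
\[
g=\lceil k^{4/5}\rceil,\quad K=\lceil k^{2/5}\rceil,\quad j=\lceil 13k/g\rceil,\quad P=k(j+1),\quad L=\lceil 2P/K\rceil,\quad D=P(j+1).
\]
Then $P=O(k^{6/5})$, $L=O(k^{4/5})$, and $D=O(k^{7/5})$. Set further $\eta=\lceil K\log(8K)\rceil$ and
\begin{equation}\label{eq:E}
E=\bigl\lceil K\log(L+1)+K(3+\log D)+2K\eta+4L\bigr\rceil,\qquad M=2^{k+E}.
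\end{equation}
We have $E=O(k^{4/5}\log k)$, so $M\le 2^{2k}$ for large $k$.

Let $X$ be a set of $N\ge M$ points in general position. After a rotation, $X$ is generic. Put
\[
t=2^{-g}N/M\qquad\text{and}\qquad s=\lceil c\,2^{-AL}t\rceil.
\]
Since $s\ge N\cdot 2^{-k-O(k^{4/5}\log k)}$, the next statement completes the proof of Theorem~\ref{thm:frac}.

\begin{proposition}\label{prop:main}
The set $X$ contains a convex $k$-clustering with blocks of size $s$.
\end{proposition}

\subsubsection*{Choosing a sample}

For $R\subseteq X$, a \emph{cell} of $R$ is an intersection of three open half-planes, each bounded by a line through two points of $R$.

\begin{lemma}\label{lem:sample}
There is $R\subseteq X$ with $|R|=M$ such that every cell of $R$ containing at least $j$ points of $R$ contains more than $t$ points of $X$.
\end{lemma}

\begin{proof}
Choose $R$ uniformly among the $M$-element subsets of $X$. A cell is specified by three ordered pairs of points, and it contains none of these points. For $m\le6$, at most $6^6N^m$ specifications involve exactly $m$ points of $X$. If the resulting cell contains at most $t$ points of $X$, there are at most $t^j$ ways to select $j$ of them. The probability that the $m+j$ points in question all belong to $R$ is at most $(M/N)^{m+j}$. So the probability of failure is at most
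\[
\sum_{m\le6}6^6N^mt^j(M/N)^{m+j}\le 6^7M^6\,2^{-gj}\le 6^7\,2^{-k}<1.\qedhere
\]
\end{proof}

Fix such an $R$. Suppose first that $R$ has $P=k(j+1)$ points in convex position. Every $(j+1)$-st of them is taken as a vertex of a convex $k$-gon. Let $f_i$ be an affine function that vanishes on the $i$-th side of this $k$-gon and is negative inside it. For a point outside a convex polygon, the indices $h$ with $f_h\ge0$ form a cyclic interval. Hence the region $\Delta_i$ of \eqref{eq:regions} equals $\{f_i>0,\ f_{i-1}<0,\ f_{i+1}<0\}$, which is a cell of $R$. It contains the $j$ points skipped by the $i$-th side, and therefore more than $t$ points of $X$. In this case, Proposition~\ref{prop:main} follows from Observation~\ref{obs:sep}(i).

So we assume that $R$ has no $P$ points in convex position. Let $Y$, its coloring, and the intervals $I_w(p)$ be given by Proposition~\ref{prop:windows}.

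\subsubsection*{Thickening inside one window}

Let $p\prec q$ be points of $Y$ such that $pq$ has color $w$. A \emph{lower link} from $p$ to $q$, of \emph{color} $w$ and \emph{weight} $a\ge1$, is a sequence $B_1,\dots,B_a$ of $s$-element subsets of $X$ such that, for every choice of $b_i\in B_i$,
\begin{itemize}
\item $p\prec b_1\prec\dots\prec b_a\prec q$ is a cup, and
\item $\slp(p,b_1)\in I_w(p)$ and $\slp(b_a,q)\in I_w(q)$.
\end{itemize}
An \emph{upper link} is defined in the same way, with a cap in place of the cup. Only the two ends of a link are required to belong to $Y$.

For $Z\subseteq Y$, let $a_w(Z)$ be the minimum of $L$ and the largest weight of a lower link of color $w$ with both ends in $Z$. If there is no such link, let $a_w(Z)=0$. Define $b_w(Z)$ similarly using upper links. These quantities can only decrease when $Z$ shrinks.

\begin{lemma}\label{lem:link}
For every $Z\subseteq Y$ and every color $w$, we have $h_w(Z)\le D\cdot2^{a_w(Z)+b_w(Z)+3}$.
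\end{lemma}

\begin{proof}
Write $a=a_w(Z)$ and $b=b_w(Z)$. By Proposition~\ref{prop:windows}(b), we may assume that $a,b<L$. From a largest $w$-chain of $Z$, form $m=\lfloor h_w(Z)/D\rfloor$ groups of $D$ consecutive points, going from left to right. It suffices to show that $m\le 2^{a+b+2}$, so assume that $m\ge1$.

The convex hull of the $i$-th group has fewer than $P$ vertices. Triangulate it using these vertices. There are fewer than $P$ triangles, and their interiors contain at least $D-P=Pj$ points of $R$. So one of them, say $T_i$, has at least $j$ points of $R$ in its interior. By Lemma~\ref{lem:sample}, the set $C_i$ of points of $X$ in the interior of $T_i$ has more than $t$ elements. The triangles $T_1,\dots,T_m$ are separated by vertical lines, and all their vertices belong to our $w$-chain.

Apply Theorem~\ref{thm:sametype} to the sets $C_1,\dots,C_m$ together with the $3m$ vertices of the triangles, regarded as singletons. Since $4m\le2^L$, we obtain subsets $C_i'\subseteq C_i$ of size at least $s$, and the singletons are kept. Choose one point from each $C_i'$.

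Suppose that the chosen points include a cup $z_0\prec z_1\prec\dots\prec z_{a+2}$. The point $z_0$ lies above the line $z_1z_2$, so some vertex $p$ of the triangle containing $z_0$ does too. Replacing $z_0$ by $p$ preserves the cup. In the same way, we then replace $z_{a+2}$ by a vertex $q$ of its triangle. Let $B_i$ be an $s$-element subset of the set $C'_h$ that contains $z_i$, for $1\le i\le a+1$. By the same-type property, every transversal of these blocks forms a cup with $p$ and $q$.

For a point of $B_1$, its slope from $p$ lies between the smallest and the largest slope from $p$ to a vertex of the triangle containing $B_1$. These slopes belong to the interval $I_w(p)$, hence so does the slope in question. The same reasoning applies at $q$. We have found a lower link of color $w$ and weight $a+1$ with ends in $Z$, a contradiction.

Likewise, the chosen points include no cap with $b+3$ points. The cups-versus-caps theorem gives $m\le\binom{a+b+2}{a+1}\le2^{a+b+2}$.
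\end{proof}

\subsubsection*{Stabilizing the weights}

Put $S(Z)=\sum_{w=1}^K\bigl(a_w(Z)+b_w(Z)\bigr)$, so that $0\le S(Z)\le2KL$. From now on, $Z$ is a nonempty subset of $Y$ that maximizes
\[
\log|Z|-S(Z)/K.
\]
Comparing $Z$ with $Y$ gives
\[
\log|Z|\ge\log|Y|-2L\ge k+E-K\log(L+1)-2L.
\]
In particular, $|Z|\ge2$. By Proposition~\ref{prop:windows}(c) and Lemma~\ref{lem:link}, we have $S(Z)\ge\log|Z|-K(3+\log D)$. Together with \eqref{eq:E}, this yields $S(Z)\ge k+2K\eta+2L$. Define
\[
\alpha_w=\max\{a_w(Z)-\eta,0\}\qquad\text{and}\qquad\beta_w=\max\{b_w(Z)-\eta,0\}.
\]
Then
\begin{equation}\label{eq:total}
\sum_{w=1}^K(\alpha_w+\beta_w)\ge k+2L\qquad\text{and}\qquad\alpha_w,\beta_w\le L\ \text{ for all }w.
\end{equation}

If $Z'\subseteq Z$ has at least $|Z|/(8K)$ points, the choice of $Z$ implies that $S(Z)-S(Z')\le K\log(8K)\le\eta$. No summand of $S$ increases from $Z$ to $Z'$, so each one drops by at most $\eta$. Thus
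\begin{equation}\label{eq:stable}
a_w(Z')\ge\alpha_w\quad\text{and}\quad b_w(Z')\ge\beta_w\qquad\text{whenever }Z'\subseteq Z\text{ and }|Z'|\ge|Z|/(8K).
\end{equation}

A \emph{lower route} is a sequence of lower links, each starting where the previous one ends. It has one link of color $w$ and weight at least $\alpha_w$ for each $w$ with $\alpha_w>0$, and the colors increase from left to right. An \emph{upper route} is defined analogously, with upper links, the numbers $\beta_w$, and decreasing colors. The ends of the links are the \emph{joints} of the route. A route without links consists of a single joint. The joints of a lower route form a cup, and those of an upper route form a cap.

\begin{lemma}\label{lem:routes}
Let $H\subseteq Z$. All but at most $|Z|/8$ points of $H$ are the first joint of a lower route whose joints all lie in $H$. The same holds with ``last'' in place of ``first'', and for upper routes.
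\end{lemma}

\begin{proof}
Start with $H'=H$, and go through the colors $w$ with $\alpha_w>0$ in decreasing order. In the round for $w$, simultaneously delete from $H'$ all points that are not the left end of a lower link of color $w$ and weight at least $\alpha_w$ with right end in $H'$. No such link has both ends among the points deleted in this round. So, by \eqref{eq:stable}, fewer than $|Z|/(8K)$ points are deleted. Every point that survives all rounds starts a lower route with joints in $H$. The other three statements are proved in the same way.
\end{proof}

\subsubsection*{Closing the polygon}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Split $Z$ by a vertical line into a left part $Z^-$ and a right part $Z^+$, each with at least $|Z|/3$ points. Since $1/3>2/8$, Lemma~\ref{lem:routes} provides
\begin{itemize}
\item a point $x$ that starts both a lower and an upper route with joints in $Z^-$, and
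\item a point $y$ that ends both a lower and an upper route with joints in $Z^+$.
\end{itemize}

Consider the lower convex hull of the joints of the two lower routes. It follows the left route from $x$ to some joint $e$, passes along an edge $ef$ to a joint $f$ of the right route, and follows that route to $y$. Let $w^*$ be the color of $ef$.

If the left route has an edge ending at $e$, that edge has smaller slope than $ef$, and hence color at most $w^*$. If it has an edge starting at $e$, that edge has larger slope, and hence color at least $w^*$. So the part of the left route on the hull uses only colors at most $w^*$, and it includes all its edges of color less than $w^*$. Symmetrically, the part of the right route on the hull uses only colors at least $w^*$, and it includes all its edges of color greater than $w^*$.

Subdivide each hull edge of color other than $w^*$ by the blocks of its link, and choose one point from each block. We claim that the resulting sequence from $x$ to $y$ is a cup. The slopes increase at every chosen point, by the definition of a link. At a joint $p$ where neither incident hull edge was subdivided, they increase by convexity of the hull. At any other joint $p$ between $x$ and $y$, the two incident hull edges have colors $w<w'$. The incoming slope then lies in $I_w(p)$ and the outgoing slope in $I_{w'}(p)$, so the slopes increase here as well.

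This gives at least $\sum_w\alpha_w-L$ blocks, every transversal of which forms a cup from $x$ to $y$. The same argument with the upper routes and the upper hull gives at least $\sum_w\beta_w-L$ blocks, every transversal of which forms a cap from $x$ to $y$. The former blocks lie below the segment $xy$ and the latter lie above it, so all blocks are disjoint.

A cup and a cap with the same two endpoints bound a convex polygon. Hence the lower blocks from left to right, followed by the upper blocks from right to left, form a convex clustering with blocks of size $s$. By \eqref{eq:total}, it has at least $k$ blocks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Let $X$ have at least $\ell k^2/\gamma_k$ points, no $\ell$ of which are collinear. Perturb $X$ into general position, keeping the orientation of every non-collinear triple. By Theorem~\ref{thm:frac}, the perturbed set contains a convex $k$-clustering with blocks of size at least $\ell k^2$.

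Choose one point from each block in turn, so that in the original set it lies on no line through two earlier choices. Fewer than $\ell k^2$ points are forbidden at each step, so this is possible. The chosen points have the same orientations before and after the perturbation. They therefore form a convex $k$-gon in $X$.
\end{proof}

\section{Partitions into convex clusterings}\label{sec:part}

Removing large clusterings greedily leads to a number of parts that grows with $\log|X|$. The main result of this section removes this dependence at a cost polynomial in $k$. With $\gamma=\gamma_{k+1}$, it completes the proof of Theorem~\ref{thm:part}.

\begin{proposition}\label{prop:transfer}
Let $0<\gamma\le1/2$. Suppose that every sufficiently large finite planar set $X$ in general position contains a convex $(k+1)$-clustering with blocks of size at least $\gamma|X|$. Then
\[
\pa(k)=O\bigl(k^2\gamma^{-1}\log^2(k/\gamma)\bigr).
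\]
\end{proposition}

Put $\veps=\gamma/(2k+2)$. In the rest of this section, $X$ is an arbitrary nonempty finite set in general position. We begin by passing from cardinalities to weights.

\begin{lemma}\label{lem:weighted}
Let $\mu$ be a probability measure on $X$ with rational values. Then either some point has measure at least $\veps$, or $X$ contains a convex $(k+1)$-system all of whose blocks have measure at least $\veps$.
\end{lemma}

\begin{proof}
Assume that every point has measure less than $\veps$. Let $N$ be a large common denominator of the values of $\mu$, and blow up each $p\in X$ into $N\mu(p)$ points. The blow-up contains a convex $(k+1)$-clustering with blocks $B_i^*$ of size at least $\gamma N$. Let $A_i$ be the set of points of $X$ whose clusters meet $B_i^*$. Then $\mu(A_i)\ge\gamma=(2k+2)\veps$.

We can therefore choose, one after another, disjoint sets $B_i\subseteq A_i$ with $\veps\le\mu(B_i)<2\veps$. A transversal of the $B_i$ consists of distinct points, and it has the same orientations as some transversal of the $B_i^*$. So the $B_i$ form a convex system.
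\end{proof}

Call a set $F\subseteq X$ \emph{supported} if it is a block of smallest cardinality in some convex $(k+1)$-system in $X$. The next lemma relies on the $\veps$-net theorem of Haussler and Welzl \cite{HW}: if a family of subsets of a finite probability space has VC-dimension at most $d$, where $d\ge1$, and all its members have measure at least $\veps$, then some set of $O\bigl((d/\veps)\log(d/\veps)\bigr)$ elements meets every member.

\begin{lemma}\label{lem:cover}
The set $X$ is a union of $O\bigl(\veps^{-1}\log^2(k/\veps)\bigr)$ sets, each of which is supported or a singleton.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the singletons of $X$ and of those supported sets that are intersections of $X$ with $k+1$ open half-planes. A singleton is also such an intersection.

For every rational probability measure $\mu$ on $X$, some $F\in\mathcal F$ has $\mu(F)\ge\veps$. Indeed, if no singleton qualifies, take the system from Lemma~\ref{lem:weighted}. By Observation~\ref{obs:sep}, we can enlarge all its blocks to sets $X\cap\Delta_i$, and these still form a convex system. The enlarged block of smallest cardinality is the required $F$.

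By the minimax theorem for a matrix game with rational entries, there is a probability measure $\nu$ on $\mathcal F$ such that, for every $p\in X$, the family $\mathcal F_p=\{F\in\mathcal F:p\in F\}$ satisfies $\nu(\mathcal F_p)\ge\veps$.

Suppose that the families $\mathcal F_p$ shatter $d$ members of $\mathcal F$. Which of these members contain $p$ is determined by the face containing $p$ in an arrangement of at most $d(k+1)$ lines. Hence $2^d=O(d^2k^2)$, and so $d=O(\log k)$. The $\veps$-net theorem now gives $O\bigl(\veps^{-1}\log^2(k/\veps)\bigr)$ members of $\mathcal F$ that meet every $\mathcal F_p$. These members cover $X$.
\end{proof}

The extra block in a $(k+1)$-system allows us to correct a small imbalance.

\begin{observation}\label{obs:balance}
Suppose that a convex $(k+1)$-system has $k$ blocks of size $\sigma$ and one block of size $\sigma+r$, where $0\le kr\le\sigma$. Then its points can be partitioned into at most $2k+1$ convex $k$-clusterings and fewer than $k(k+1)$ remaining points.
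\end{observation}

\begin{proof}
For each of the $k$ blocks of size $\sigma$, remove a $k$-clustering that takes $r$ points from every other block. Afterwards all $k+1$ blocks have size $\sigma-(k-1)r$. Write this number as $ku+v$ with $0\le v<k$. For each of the $k+1$ blocks, remove a $k$-clustering that takes $u$ points from every other block. Exactly $v(k+1)$ points remain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $F_1,\dots,F_m$ be the cover from Lemma~\ref{lem:cover}, indexed so that $|F_1|\le\dots\le|F_m|$. Put
\[
\rho=\frac1{m(k+1)}\qquad\text{and}\qquad\sigma_i=\lfloor\rho|F_i|\rfloor.
\]
If $\sigma_i\ge1$, then $F_i$ is not a singleton, and we fix a convex $(k+1)$-system in which $F_i$ is a smallest block.

\subsubsection*{Reserving points}

For $i=1,\dots,m$ in turn, if $\sigma_i\ge1$, reserve $\sigma_i$ points from each block of the $i$-th system, using no point twice. This is possible because each of these blocks has at least $|F_i|$ points, while at most $m(k+1)\sigma_i\le|F_i|$ points are reserved up to and including step $i$.

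\subsubsection*{Removing most of the weight}

Assign each unreserved point $p$ to an index $i$ with $p\in F_i$, and give it the weight $1/|F_i|$. The total weight is at most $m$.

Apply Lemma~\ref{lem:weighted} repeatedly to the unreserved points still present, with their weights normalized. If it gives a heavy point, set that point aside. Otherwise it gives a system. Keep $k$ of its blocks, and remove a $k$-clustering consisting of the one of smallest cardinality together with equally many points from each of the others. In both cases, the total weight drops by at least an $\veps$ fraction. After at most
\[
n_0=\bigl\lceil\veps^{-1}\ln(2km/\rho)\bigr\rceil
\]
steps, the remaining weight is at most $\rho/(2k)$.

\subsubsection*{Absorbing the rest}

Let $r_i$ be the number of remaining points assigned to $i$. Then $r_i\le\rho|F_i|/(2k)$. If $\sigma_i=0$, then $\rho|F_i|<1$, and so $r_i=0$. If $\sigma_i\ge1$, then $\sigma_i\ge\rho|F_i|/2\ge kr_i$. In that case, add these $r_i$ points to the $\sigma_i$ points that step $i$ reserved from the block $F_i$. Together with the other points reserved in step $i$, they form a convex $(k+1)$-system as in Observation~\ref{obs:balance}. Partition it accordingly, and set its remaining points aside.

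We have now used at most $n_0+(2k+1)m$ clusterings, and every other point of $X$ is among the at most $n_0+k(k+1)m$ points set aside. From these, remove convex $k$-gons until fewer than $\ES(k)$ points are left. Each such $k$-gon is a clustering with blocks of size one. The total number of clusterings is
\[
O(n_0+km)=O\bigl(k\veps^{-1}\log^2(k/\veps)\bigr)=O\bigl(k^2\gamma^{-1}\log^2(k/\gamma)\bigr).\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:remarks}

Our results do not settle the Erd\H{o}s--Szekeres conjecture. For blocks of size one, the error term in Theorem~\ref{thm:frac} is weaker than those of \cite{Suk,HMPT,HSS}. What they show is that $\ES(k)$, $1/\fr(k)$, and $\pa(k)$ are all equal to $2^{k+o(k)}$.

The largest clustering in a partition gives $\fr(k)\ge1/(k\pa(k))$. Together with Proposition~\ref{prop:transfer}, this shows that the positive fraction problem and the partition problem are equivalent up to factors polynomial in $k$ and a shift of $k$ by one. We do not know whether the original problem is tied to them equally closely.

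\begin{problem}
Is $\pa(k)\le k^{O(1)}\ES(k)$?
\end{problem}

The blow-up in Proposition~\ref{prop:easy} is the only obstruction to large clusterings that we know of.

\begin{problem}
Is $\fr(k)=\Omega(2^{-k})$?
\end{problem}

By Proposition~\ref{prop:easy}, a positive answer would give $\ES(k)=O(2^k)$.

\end{document}
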